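\documentclass[12pt]{amsproc}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\Aut{{\rm Aut}}
\newcommand\Fix{{\rm Fix}}
\newcommand\PSL{{\rm PSL}}
\newcommand\PSU{{\rm PSU}}
\newcommand\Sz{{\rm Sz}}
\DeclareMathOperator{\tr}{tr}

\title{On vertex-transitive strongly regular graphs with $\lambda=0$ and $\mu=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A triangle-free strongly regular graph with $\mu=2$ has valency $u^2+1$, where $4\nmid u$, and it is unknown whether any exist with $u>3$. We show that, if such a graph is vertex-transitive and $u>3$, then $u$ divides $w^2(w^2+3)/2$ for some positive integer $w<\sqrt u$. Hence the analogue of Higman's theorem on the missing Moore graph holds for all but $O(X^{1/2+\varepsilon})$ of the feasible values $u\le X$.

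With no restriction on $u$, we show that the $4$-cycle and the Clebsch graph are the only graphs in this family that are Cayley graphs or that admit a solvable vertex-transitive group. It follows that a nontrivial reversible difference set with $\lambda=2$, in an arbitrary finite group, has parameters $(16,6,2)$.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{strongly regular graph} with parameters $(v,k,\lambda,\mu)$ is a noncomplete $k$-regular graph on $v$ vertices in which two adjacent vertices have $\lambda$ common neighbors and two distinct nonadjacent vertices have $\mu$ common neighbors. When $\lambda=0$ and $\mu=2$, the closed neighborhoods of the vertices are the blocks of a biplane, and so we call the graph a \textit{biplane graph}. Its valency has the form $k=u^2+1$, where $u$ is a positive integer not divisible by $4$. The values $u=1,2,3$ give the $4$-cycle, the Clebsch graph, and the Gewirtz graph.

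Whether there is a biplane graph with $u>3$ is an old question \cite[Problem 8.77]{Kourovka}. More generally, it is unknown whether there are infinitely many connected triangle-free strongly regular graphs other than the complete bipartite graphs, and $\mu=2$ is the smallest value for which infinitely many parameter sets are feasible; see \cite{Biggs, Devillers}. When $\mu=1$, the only open case is the Moore graph of valency $57$, which Higman showed cannot be vertex-transitive \cite[Theorem 3.13]{Cameron}. All three known biplane graphs are vertex-transitive, and one may ask whether Higman's theorem has an analogue for the unknown ones. We prove the following.

\begin{thm}
\label{thm:main}
Let $\Gamma$ be a vertex-transitive biplane graph of valency $u^2+1$, where $u>3$. Then there is a positive integer $w$ such that
\[ w^2<u \quad\text{and}\quad u \,\Big|\, \frac{w^2(w^2+3)}{2}.\]
If $3\nmid u$, then $u$ is a term of the sequence $7,\,182,\,3014557,\dots$ given by $u_1=7$ and $u_{i+1}=u_i(u_i^2+3)/2$.
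\end{thm}

Three quarters of all integers $u$ are feasible, but very few satisfy these conditions.

\begin{cor}
\label{cor:density}
For each $\varepsilon>0$, the number of $u\le X$ for which there is a vertex-transitive biplane graph of valency $u^2+1$ is $O(X^{1/2+\varepsilon})$. Among the $72$ feasible values with $3<u\le100$, there is no such graph unless $u\in\{7,18,27,39,54,78\}$.
\end{cor}

We do not know whether the remaining values can be excluded, so the classification of all vertex-transitive biplane graphs is not completed here. The only obstacle is an automorphism of order $3$ with many fixed vertices, as the next result shows. Its proof uses the classification of finite simple groups.

\begin{thm}
\label{thm:three}
Let $G$ be a vertex-transitive group of automorphisms of a biplane graph of valency $k$. If no element of order $3$ in $G$ fixes more than two vertices, then $k\le10$.
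\end{thm}

This is enough to settle the existence question completely for Cayley graphs, and for graphs with a solvable transitive group.

\begin{cor}
\label{cor:cayley}
If a biplane graph is a Cayley graph, or has a solvable vertex-transitive group of automorphisms, then it is the $4$-cycle or the Clebsch graph.
\end{cor}

A difference set is \textit{reversible} if it is closed under inversion.

\begin{cor}
\label{cor:ds}
If a finite group contains a reversible $(v,K,2)$-difference set with $K>3$, then $(v,K)=(16,6)$.
\end{cor}

Automorphisms of biplane graphs were studied by Nakagawa \cite{Nakagawa} and by Makhnev and Nosov \cite{MakhnevNosov}. The latter determined the structure of the fixed subgraphs of automorphisms of order $3$ and restricted the automorphism group when $u=5$. We are not aware of an earlier result that rules out vertex-transitivity for infinitely many $u$.

Our tools are the trace method of Higman and Benson \cite{Benson, Cameron} and its recent refinement by Ishida \cite{Ishida}. For regular groups, the primes that divide $v$ but not the difference of the eigenvalues were exploited by Nelson and Swartz \cite{NelsonSwartz}, who extended work of Ott. The technique of using the Frattini Argument to produce commuting elements of two prime orders, and then contradicting a trace formula, appears in the work of Afton and Swartz \cite{AftonSwartz} on generalized quadrangles.

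Section \ref{sect:background} contains the facts that we need about parameters and simple groups. Section \ref{sect:prime} treats automorphisms of prime order, and Section \ref{sect:two} treats the prime $2$. We prove Theorem \ref{thm:three} in Section \ref{sect:proof}, and we deduce Theorem \ref{thm:main} and the corollaries in Section \ref{sect:conseq}. Appendix \ref{app:calc} lists the numerical data for six exceptional values of $u$.

\section{Background}
\label{sect:background}

Throughout, $\Gamma$ is a biplane graph with $v$ vertices and valency $k$, and $W$ is its adjacency matrix plus the identity matrix. The vertices at distance two from a vertex $x$ correspond bijectively to the pairs of neighbors of $x$, so $v=1+k+\binom k2$. We write $k=u^2+1$. It is convenient to allow either sign for $u$, and we define
\[ A:=u^2-u+2,\qquad B:=u^2+u+2.\]
Changing the sign of $u$ interchanges $A$ and $B$. The following facts are standard.

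\begin{lem}
\label{lem:basics}
Let $\Gamma$ be a biplane graph. Then the following hold:
\begin{itemize}
\item[(i)] $u$ is an integer, $4\nmid u$, and $v=AB/2=2+u^2(u^2+3)/2$;
\item[(ii)] the orthogonal projections onto the eigenspaces of $W$ for $u$ and $-u$ are
\[ E_+=\frac1{2u}\Big(uI+W-\frac2AJ\Big),\qquad E_-=\frac1{2u}\Big(uI-W+\frac2BJ\Big),\]
and $\tr E_+-\tr E_-=ku/2$;
\item[(iii)] an odd prime divisor of $v$ divides exactly one of $A,B$, does not divide $u$, and is $7$, $11$, or at least $23$; moreover, $49\nmid v$.
\end{itemize}
\end{lem}

\begin{proof}
We have $W^2=u^2I+2J$, so $W$ has eigenvalue $k+1$ on the all-ones vector and eigenvalues $\pm u$ on its orthogonal complement. This gives the formulas for $E_\pm$, whose traces are $kB/4$ and $kA/4$. These are integers, and (i) and (ii) follow. For (iii), note that $B-A=2u$, $4A=(2u-1)^2+7$, and $4B=(2u+1)^2+7$, while $-7$ is not a square modulo $3$, $5$, $13$, $17$, $19$, or $49$.
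\end{proof}

For an automorphism $g$, let $\Pi_g$ be its permutation matrix, let $\alpha_0(g)$ be its number of fixed vertices, let $D(g)$ be the set of vertices $x$ adjacent to $x^g$, and let $\alpha_1(g):=|D(g)|$. Then
\begin{equation}
\label{eq:trace}
\alpha_0(g)+\alpha_1(g)=\tr(\Pi_gW)=k+1+u\big(\tr(\Pi_gE_+)-\tr(\Pi_gE_-)\big).
\end{equation}
We write $\Fix(Q)$ for the subgraph induced on the vertices fixed by a group or element $Q$. The traces on the right of \eqref{eq:trace} can often be read off from this subgraph.

\begin{lem}\cite[Theorem 4.1]{Ishida}
\label{lem:Ishida}
Let $g$ be a permutation of prime order $p$, and let $E$ be an idempotent matrix of $p$-adic integers that commutes with $\Pi_g$. Then $\tr(\Pi_gE)$ equals the rank modulo $p$ of the principal submatrix of $E$ indexed by the fixed points of $g$.
\end{lem}

The biplane graphs with $|u|\le3$ are unique, and the Gewirtz graph has $56$ vertices and automorphism group $\PSL_3(4).2^2$; see \cite{BVM}. We also need the solution of the Ramanujan--Nagell equation.

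\begin{lem}\cite{Nagell}
\label{lem:Nagell}
If $z$ is a positive integer and $z^2+7$ is a power of $2$, then $z\in\{1,3,5,11,181\}$.
\end{lem}

Finally, we record two consequences of the classification of finite simple groups. If $3$ divides $|T|$, then a proper subgroup of $T$ is \textit{strongly $3$-embedded} if it contains the normalizers of all nontrivial subgroups of some Sylow $3$-subgroup of $T$. A direct product of two groups of order divisible by $3$ has no such subgroup.

\begin{lem}\cite[Theorems 4.10.3 and 7.6.1, Table 5.6.1]{GLS}
\label{lem:CFSG}
Let $T$ be a nonabelian finite simple group.
\begin{itemize}
\item[(i)] If $3\nmid|T|$, then $T=\Sz(q)$, where $q\ge8$ is an odd power of $2$.
\item[(ii)] If $T$ has a strongly $3$-embedded subgroup, then $T$ is one of $\PSL_2(q)$; $\PSL_3(q)$ with $q\equiv2\pmod3$; $\PSU_3(q)$ with $q\not\equiv2\pmod3$; ${}^2G_2(q)$ with $q\ge27$; $\PSL_3(4)$; $M_{11}$; or $J_1$.
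\end{itemize}
\end{lem}

The list in (ii) includes the groups whose Sylow $3$-subgroups are cyclic. We use the orders, tori, and local subgroups of these groups freely; see \cite{Atlas, GLS}.

\begin{lem}
\label{lem:locals}
Let $T$ be a group in Lemma \ref{lem:CFSG}(ii), and let $Q\neq1$ be a subgroup of odd prime power order. Then $N_T(Q)$ has no composition factor $\PSL_2(7)$ or $\PSL_3(4)$.
\end{lem}

\begin{proof}
The normalizer is solvable except possibly in two situations. In the first, $T=\PSL_3(q)$ and $N_T(Q)$ lies in a parabolic subgroup. Its nonabelian composition factors are then $A_5$ or $\PSL_2(q_0)$, where $q$ is a power of $q_0$, and $q_0\neq7$ since $q\equiv2\pmod3$. In the second, $T=\PSU_3(q)$, $|Q|$ divides $q+1$, and $N_T(Q)\cong{\rm GU}_2(q)$. Here the only nonabelian composition factor is $\PSL_2(q)$, and $q\neq7$ since $|Q|$ is odd.
\end{proof}

\section{Automorphisms of prime order}
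\label{sect:prime}

We begin with fixed subgraphs. Part (i) of the next lemma is a case of a bound of Behbahani and Lam \cite{BehbahaniLam}. We claim no novelty for the other parts or for the two lemmas on elements of order $3$ (compare \cite{MakhnevNosov, Nakagawa}), but we prove them in the form that we need.

\begin{lem}
\label{lem:fixed}
Let $\Gamma$ be a biplane graph.
\begin{itemize}
\item[(i)] A nonidentity automorphism fixes at most $\max\{A,B\}$ vertices.
\item[(ii)] An involution that fixes a vertex $x$ fixes at most $|u|+1$ neighbors of $x$.
\item[(iii)] If $Q\neq1$ is a group of automorphisms of odd order that fixes a vertex, then $\Fix(Q)$ is a vertex, an edge, or a biplane graph, and its valency is at most $|u|$.
\end{itemize}
\end{lem}

\begin{proof}
The least nonzero Laplacian eigenvalue of $\Gamma$ is $k+1-|u|=\min\{A,B\}$. Hence a set $F$ of $f<v$ vertices is joined to its complement by at least $\min\{A,B\}f(v-f)/v$ edges. If every vertex outside $F$ has at most $e$ neighbors in $F$, it follows that
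\begin{equation}
\label{eq:cut}
f\le \frac e2\max\{A,B\}=\frac e2(u^2+|u|+2).
\end{equation}
If $y^g\neq y$, then the neighbors of $y$ fixed by $g$ are common neighbors of $y$ and $y^g$. Taking $e=2$ proves (i). An involution that fixes $x$ and exactly $d$ of its neighbors fixes
\[1+d+\binom d2+\frac{k-d}2=\frac{u^2+3+d^2}{2}\]
vertices, so (ii) follows from (i).

In (iii), both common neighbors of two nonadjacent fixed vertices are fixed, since $|Q|$ is odd. Thus $\Fix(Q)$ is connected. If $x,y$ are adjacent fixed vertices, then adjacency matches the other fixed neighbors of $x$ with the other fixed neighbors of $y$, so $\Fix(Q)$ is regular, of valency $k'$ say. It is therefore a vertex, an edge, or a biplane graph, and it has $(k'^2+k'+2)/2$ vertices. A vertex with two fixed neighbors is itself fixed, so \eqref{eq:cut} holds with $e=1$, and $k'\le|u|$.
\end{proof}

Neither $v$ nor $k$ is divisible by $3$. Hence every $3$-group of automorphisms fixes two adjacent vertices, and its fixed subgraph has valency $w^2+1\equiv k\pmod 3$ for some integer $w$. Here $w=0$ corresponds to an edge.

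\begin{lem}
\label{lem:order3}
Let $h$ be an automorphism of order $3$, and let $\Fix(h)$ have valency $w^2+1$. Then $w^2<|u|$ and $u$ divides $w^2(w^2+3)/2$. If $w=0$, then $u$ is an odd multiple of $3$.
\end{lem}

\begin{proof}
The inequality follows from Lemma \ref{lem:fixed}(iii). Let $v'=\alpha_0(h)=2+w^2(w^2+3)/2$. Since $\Gamma$ has no triangles, $\alpha_1(h)=\alpha_1(h^2)=0$. Let $\omega$ be a primitive cube root of unity. The $\omega$-eigenspace of $\Pi_h$ has dimension $n=(v-v')/3$ and is invariant under $W$, whose trace on it is
\[ \tfrac13\left(v+\omega^{-1}v'+\omega^{-2}v'\right)=n.\]
If $u$ and $-u$ have multiplicities $n_+$ and $n_-$ on this space, then
\[n=n_++n_-=u(n_+-n_-).\]
Thus $u$ divides $v-v'$. Since $u$ divides $v-2$, it divides $v'-2$.

If $w=0$, then $k\equiv1\pmod3$, so $3\mid u$. If $u$ were also even, then $n$ would be even, as would $n_+-n_-$, and so $4$ would divide $3n=v-2$. However, $u\equiv2\pmod4$ implies that $4\mid v$.
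\end{proof}

\begin{lem}
\label{lem:order3exact}
In Lemma \ref{lem:order3}, if $3\nmid u$, then $|u|=|w|(w^2+3)/2$.
\end{lem}

\begin{proof}
Choose the sign of $w$ so that $w\equiv u\pmod3$. The matrices $E_\pm$ have $3$-integral entries, and their principal submatrices on $\Fix(h)$ are congruent modulo $3$ to the corresponding projections $E'_\pm$ of the biplane graph $\Fix(h)$. The rank of a $3$-integral idempotent is unchanged by reduction modulo $3$, so $\tr(\Pi_hE_\pm)=\tr E'_\pm$ by Lemma \ref{lem:Ishida}. Now \eqref{eq:trace} reads
\[2+\frac{w^2(w^2+3)}2=u^2+2+\frac{uw(w^2+1)}2,\]
that is, $(u-w)(2u+w^3+3w)=0$. Since $w\neq u$, the result follows.
\end{proof}

The next two lemmas are our main tools. Both remain true with $B$ in place of $A$.

\begin{lem}
\label{lem:displace}
Let $g$ be a fixed-point-free automorphism of odd prime order $p$, where $p\mid A$. Then $\alpha_1(g)=A$. Consequently, a semiregular group that centralizes $g$ has order dividing $A$.
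\end{lem}

\begin{proof}
Since $p\nmid2uB$, the entries of $E_-$ are $p$-integral. By Lemma \ref{lem:Ishida},
\[0=\tr(\Pi_gE_-)=\frac{-\alpha_1(g)+2v/B}{2u}=\frac{A-\alpha_1(g)}{2u}.\]
The last assertion holds because $D(g)$ is invariant under the centralizer of $g$.
\end{proof}

\begin{lem}
\label{lem:orbits}
Let $P\neq1$ be a semiregular elementary abelian $p$-group of automorphisms, where $p$ is odd and $p\mid A$. If $Y\le\Aut(\Gamma)$ normalizes $P$ and every orbit of $Y$ on vertices has length divisible by $n$, then $n$ divides $A(|P|-1)$.
\end{lem}

\begin{proof}
Let $1\neq g\in P$ and $C=C_Y(g)$. For each vertex $x$, the index $|Y:Y_x|$ divides $|Y:C_x|=|Y:C|\,|x^C|$. Summing over the orbits of $C$ on $D(g)$ shows that $n$ divides $|Y:C|\,A$. The result follows on summing over the $Y$-conjugacy classes of nonidentity elements of $P$.
\end{proof}

\begin{lem}
\label{lem:Gewirtz}
Let $X$ be a vertex-transitive group of automorphisms of the Gewirtz graph. Every normal subgroup $Z$ of $X$ of order divisible by $7$, and in particular $X$ itself, has a composition factor $\PSL_2(7)$ or $\PSL_3(4)$.
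\end{lem}

\begin{proof}
The subgroups of $\PSL_3(4)$ of order divisible by $7$ are $7$, $7{:}3$, $\PSL_2(7)$, and $\PSL_3(4)$ \cite{Atlas}. If $Z\cap\PSL_3(4)$ is one of the first two, then $X$ has a normal subgroup of order $7$. It is semiregular, since a vertex stabilizer has order dividing $1440$. Lemma \ref{lem:orbits} with $u=-3$ then shows that $56$ divides $14\cdot6$, a contradiction.
\end{proof}

\section{Normal $2$-subgroups}
\label{sect:two}

In this section and the next, $|u|\ge5$. If $u$ is odd, then exactly one of $A,B$ is congruent to $2$ modulo $4$. If $u\equiv2\pmod4$, then both are divisible by $4$ and exactly one is congruent to $4$ modulo $8$. We may therefore fix the sign of $u$ so that
\[ A=ca,\qquad B=2^jb,\qquad a,b\text{ odd},\qquad 2^j\ge2c,\]
where $c=2$ if $u$ is odd and $c=4$ if $u$ is even. The odd part of $v$ is $ab$, and its $2$-part is $v_2=cB/(2b)$. The ratios $A/B$ and $B/A$ are at most $16/11$, and they are at most $11/8$ when $c=4$. Using also Lemma \ref{lem:basics}(iii), we have
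\begin{equation}
\label{eq:ab}
a\ge11\qquad\text{and}\qquad b\le\tfrac{8}{11}\,a.
\end{equation}

\begin{lem}
\label{lem:smallb}
Either $b\ge11$ or $u\in\{5,-6,10,-11,90,-91\}$. In particular, $b\ge11$ if $u$ is an odd multiple of $3$.
\end{lem}

\begin{proof}
If $b<11$, then $b\in\{1,7\}$. If $b=1$, then $(2u+1)^2+7$ is a power of $2$, and Lemma \ref{lem:Nagell} gives $u\in\{5,-6,90,-91\}$.

If $b=7$, then $2u+1=7y$, where $7y^2=2^n-1$ and $n=j+2$. Thus $n=3m$ for some $m$. If $m$ is odd, then $7y^2$ is the product of the coprime integers $2^m-1$ and $4^m+2^m+1$. The second is not a square, so the first is, and $m=1$. If $m$ is even, then $7y^2$ is the product of the coprime integers $2^{n/2}\pm1$. Since $7$ divides $2^{n/2}-1$, the number $2^{n/2}+1$ is a square, and $n=6$. Hence $|y|\in\{1,3\}$, and $|u|\ge5$ leaves $u\in\{10,-11\}$.
\end{proof}

\begin{lem}
\label{lem:O2}
Let $M$ be a normal $2$-subgroup of a vertex-transitive group of automorphisms of $\Gamma$.
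\begin{itemize}
\item[(i)] If $b\ge11$, then $M$ is semiregular.
\item[(ii)] If $b<11$, then $M$ has no automorphism whose order is a prime dividing $a$.
\end{itemize}
\end{lem}

\begin{proof}
All orbits of $M$ have the same length $m\le v_2$. If $M$ is not semiregular, then $|M|\ge2m$. By the Orbit-Counting Lemma and Lemma \ref{lem:fixed}(i),
\[\frac vm<\frac v{2m}+\max\{A,B\}.\]
Thus $\min\{A,B\}/4<m\le cB/(2b)$, and so $b<2cB/\min\{A,B\}\le11$. This proves (i).

For (ii), let a vertex $x$ have $n_i$ neighbors in the $i$th orbit of $M$. Since the orbits have equal length, each vertex in the $i$th orbit has $n_i$ neighbors in $x^M$. Hence $\sum n_i^2$ counts the walks of length two from $x$ to $x^M$, and
\[\sum n_i=k,\qquad \sum n_i^2\le k+2(m-1).\]
By the Cauchy--Schwarz inequality, the neighbors of $x$ meet at least
\[ L:=\left\lceil \frac{k^2}{k+2v_2-2}\right\rceil\]
orbits of $M$, so $M_x$ has at least $L$ orbits on them. On the other hand, each nonidentity element of $M_x$ fixes at most $|u|+1$ neighbors of $x$ by Lemma \ref{lem:fixed}(ii). If $|M_x|\ge16$, the number of these orbits is therefore at most
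\[ U:=\left\lfloor \frac{k+15(|u|+1)}{16}\right\rfloor.\]
For each of the six values in Lemma \ref{lem:smallb} we have $L>U$; see Appendix \ref{app:calc}. Thus $|M|\le8v_2$. An automorphism $g$ of $M$ of odd prime order $p$ satisfies $|M:C_M(g)|\equiv1\pmod p$, so $p$ divides $2^i-1$ for some $i\ge1$ with $2^i\le8v_2$. The last column of the table in Appendix \ref{app:calc} shows that no prime divisor of $a$ has this property.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}
\label{sect:proof}

Throughout this section, $(\Gamma,G)$ is a counterexample to Theorem \ref{thm:three} with $k$ as small as possible. Then $|u|\ge5$, and we keep the notation of Section \ref{sect:two}. Every nontrivial $3$-subgroup of $G$ fixes exactly two vertices. By Lemmas \ref{lem:order3} and \ref{lem:smallb},
\begin{equation}
\label{eq:three}
\text{if $3$ divides $|G|$, then $c=2$ and $b\ge11$.}
\end{equation}

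\begin{lem}
\label{lem:Sylow}
Let $N$ be a normal subgroup of $G$, let $x$ be a vertex, and let $Q\neq1$ be a Sylow $\ell$-subgroup of $N_x$, where $\ell$ is odd. Then $N_G(Q)$ is transitive on $\Fix(Q)$, which has $1$, $2$, $4$, $16$, or $56$ vertices. If $Q$ is a Sylow subgroup of $N$, then the number of orbits of $N$ divides $|\Fix(Q)|$, and hence divides $112$.
\end{lem}

\begin{proof}
If $Q$ fixes $y=x^g$, then $Q$ and $Q^g$ are Sylow subgroups of $N_y$, so $gn\in N_G(Q)$ for some $n\in N_y$. This proves transitivity. An element of order $3$ in the group induced on $\Fix(Q)$ is the image of a nontrivial $3$-element of $G$, and so it fixes at most two vertices. The possible sizes now follow from Lemma \ref{lem:fixed}(iii) and the minimality of $k$.

If $Q$ is a Sylow subgroup of $N$, then $G=NN_G(Q)$ by the Frattini Argument. The map $y\mapsto y^N$ from $\Fix(Q)$ to the set of orbits of $N$ is then an equivariant map between transitive $N_G(Q)$-sets, which gives the divisibility.
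\end{proof}

\begin{lem}
\label{lem:semiregular}
If a prime $p$ divides both $ab$ and $|G_x|$, then $p=7$ and $c=2$.
\end{lem}

\begin{proof}
Let $Q$ be a Sylow $p$-subgroup of $G_x$. Since $|\Fix(Q)|\equiv v\equiv0\pmod p$, Lemma \ref{lem:Sylow} shows that $p=7$ and that $N_G(Q)$ acts transitively on the Gewirtz graph. By Lemma \ref{lem:Gewirtz}, $3$ divides $|G|$, and \eqref{eq:three} applies.
\end{proof}

\begin{lem}
\label{lem:Hall}
Let $N$ be a normal subgroup of $G$, and let $d$ be the odd part of the length of its orbits. Suppose that $N_N(Q)$ has no composition factor $\PSL_2(7)$ or $\PSL_3(4)$ whenever $1\neq Q\le N$ has odd prime power order. Then the following hold:
\begin{itemize}
\item[(i)] $d$ is coprime to $|N_x|$ for every vertex $x$;
\item[(ii)] if $Q\neq1$ is a Sylow $\ell$-subgroup of $N$, where $\ell\nmid2d$, then $d$ is coprime to $|N_N(Q)|$.
\end{itemize}
\end{lem}

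\begin{proof}
Let $Q\neq1$ be a Sylow $\ell$-subgroup of $N_x$, where $\ell$ is odd. Since $N_N(Q)$ is normal in $N_G(Q)$, the orbit length $|N_N(Q):N_{N_x}(Q)|$ divides $|\Fix(Q)|$. By Lemma \ref{lem:Gewirtz} it is not divisible by $7$, so it is a power of $2$. If $\ell$ divided $d$, then $Q$ would not be a Sylow subgroup of $N$, and $\ell$ would divide this index. This proves (i). In (ii), $Q$ fixes some vertex $x$, so the odd part of $|N_N(Q)|$ divides $|N_x|$, and (i) applies.
\end{proof}

Let $M=O_2(G)$. Since $a>1$, we have $M\neq G$. From now on, $N/M$ is a minimal normal subgroup of $G/M$, and $d$ is the odd part of the length of the orbits of $N$.

\begin{lem}
\label{lem:abelian}
The group $N/M$ is nonabelian.
\end{lem}

\begin{proof}
Suppose that $N=MP$, where $P$ is an elementary abelian $p$-group and $p$ is odd. If $d=1$, then $P$ fixes a vertex and $ab$ divides $112$ by Lemma \ref{lem:Sylow}, contrary to \eqref{eq:ab}. Hence $p\mid d$, and $P$ is semiregular by Lemma \ref{lem:Hall}(i).

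Let $Y=N_G(P)$. Since $G=MY$, the group $Y$ is transitive on the orbits of $M$, so each of its orbits on vertices has length divisible by $ab$. If $p\mid b$, then Lemma \ref{lem:orbits} shows that $a$ divides $|P|-1<b$, contrary to \eqref{eq:ab}. Thus $|P|$ divides $a$.

Assume first that $P$ centralizes $M$. Then $P$ is normal in $G$, and Lemma \ref{lem:orbits} with $n=v$ shows that $B/2$ divides $|P|-1$. Since $|P|\le A/2<B$, we have $|P|=B/2+1>A/4$. This forces $|P|=a=A/2$, so $A=B+2$ and $u=-1$, a contradiction.

Hence $P$ does not centralize $M$. By Lemma \ref{lem:O2}, $b\ge11$ and $M$ is semiregular. Let $a_0$ be the largest divisor of $a$ coprime to $|G_x|$. By Lemma \ref{lem:semiregular}, either $a_0=a$, or $a_0=a/7$ and $c=2$.

Call an element of $G$ \textit{special} if it is fixed-point-free and its order is a prime dividing $a$. If $g$ is special, then $|C_M(g)|\le4$ by Lemma \ref{lem:displace}. A special element that commutes with $g$ normalizes $C_M(g)$, and hence centralizes it, since its order is at least $7$. Thus commuting special elements have the same centralizer in $M$. In particular, all nonidentity elements of $P$ have the same centralizer $C\neq M$. If $P$ were noncyclic, then these centralizers would generate $M$ by coprime action. Therefore $|P|=p$ and $Y/C_Y(P)$ is abelian.

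Let $r$ be a prime dividing $a_0$, and let $R$ be a Sylow $r$-subgroup of $Y$. Since $|G:Y|$ is a power of $2$, the order of $R$ is the $r$-part of $a_0$. We claim that $R\cap C_Y(P)\neq1$. Since $b\ge11$ and $49\nmid b$, there is a prime $\ell\neq7$ dividing $b$. Elements of order $\ell$ are fixed-point-free by Lemma \ref{lem:semiregular}, so none of them commutes with a special element by Lemma \ref{lem:displace}. In particular, $\ell\nmid|C_Y(P)|$. The Frattini Argument, applied to the normal subgroup $RC_Y(P)$ of $Y$, gives $Y=C_Y(P)N_Y(R)$. Hence $N_Y(R)$ contains an element $y$ of order $\ell$, and
\[1\neq[R,y]\le R\cap C_Y(P),\]
as claimed.

It follows that $Z(R)$ contains an element of order $r$ that centralizes $P$. Every element of order $r$ in $R$ therefore has centralizer $C$ in $M$, and $R$ acts semiregularly on $M\setminus C$. As this holds for every $r$, we conclude that
\[ a_0\ \text{ divides }\ 2^i-1,\qquad\text{where }\ 1<2^i=|M:C|\le v_2=\frac{cB}{2b}.\]
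If $a_0=a=A/c$, then $b<c^2B/(2A)\le11$, a contradiction. Hence $c=2$ and $a_0=A/14$. Now $b<14B/A<23$, so $b=11$. Then $2^i\le v_2=B/11<2a_0$, which forces $a_0+1=2^i=v_2$. Thus $A/14+1=B/11$, that is, $(u-4)(3u+37)=0$, which is impossible.
\end{proof}

We may now write $N/M=T^l$, where $T$ is a nonabelian simple group. Whenever Lemma \ref{lem:Hall} applies to $N$, we also have the following property:
\begin{equation}
\label{eq:types}
\text{if primes $p\mid a$ and $r\mid b$ both divide $d$, then $N/M$ has no element of order $pr$.}
\end{equation}
Indeed, $N$ would then have an element of order $pr$. Its powers of orders $p$ and $r$ would be fixed-point-free by Lemma \ref{lem:Hall}(i), contrary to Lemma \ref{lem:displace}.

\begin{lem}
\label{lem:Suzuki}
The order of $T$ is divisible by $3$.
\end{lem}

\begin{proof}
Otherwise $T=\Sz(q)$, and Lemma \ref{lem:Hall} applies since $3\nmid|N|$. The odd part of $|T|$ is the product of the pairwise coprime numbers $q-1$ and $q\pm\sqrt{2q}+1$, each of which is the order of a cyclic subgroup. One of the last two is divisible by $5$; call the other one $t$. Since $5\nmid v$, Lemma \ref{lem:Hall} shows that
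\[ d\in\{1,\ (q-1)^l,\ t^l,\ (q-1)^lt^l\}.\]
By \eqref{eq:types}, each of the factors $(q-1)^l$ and $t^l$ that occurs in $d$ divides $a$ or divides $b$. A Sylow $5$-subgroup $Q$ of $N$ fixes a vertex, so $ab\in\{d,7d\}$ by Lemma \ref{lem:Sylow}.

Suppose that $ab=7d$. Then $\Fix(Q)$ is the Gewirtz graph, so $N_G(Q)$ has a composition factor $\PSL_2(7)$ or $\PSL_3(4)$. By \eqref{eq:ab} and \eqref{eq:three}, both $a$ and $b$ have prime divisors other than $7$. These divide $d$, so $l=1$ by \eqref{eq:types}. Let $C/M$ be the centralizer of $N/M$ in $G/M$. Then $G/C$ embeds in $\Aut(T)$, which is a cyclic extension of a group of order coprime to $3$. Hence $3$ divides $|C|$, and $C$ has at most two orbits by Lemma \ref{lem:Sylow}. Thus $ab$ divides $|C|$. A prime $r\neq7$ dividing $a$ also divides $|T|$, and hence $|G:C|$. It must then divide $|G_x|$, contrary to Lemma \ref{lem:semiregular}.

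Therefore $ab=d$. If $b>1$, then $l=1$ and $\{a,b\}=\{q-1,t\}$ by \eqref{eq:types}. When $q=8$ we have $t=13$, which does not divide $v$. When $q\ge32$ we have $b/a\ge31/41>8/11$, contrary to \eqref{eq:ab}. Hence $b=1$, and $a\in\{11,\,2003,\,53\cdot79\}$ by Lemma \ref{lem:smallb} and Appendix \ref{app:calc}. The numbers of the form $q-1$ or $q\pm\sqrt{2q}+1$ up to $53\cdot79$ are
\[5,\ 7,\ 13,\ 25,\ 31,\ 41,\ 113,\ 127,\ 145,\ 481,\ 511,\ 545,\ 1985,\ 2047,\ 2113.\]
None of them divides $a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Lemma \ref{lem:Suzuki} and \eqref{eq:three}, we have $c=2$ and $a>b\ge11$. Moreover, $a=B/2-u\equiv-u\pmod b$, and so
\begin{equation}
\label{eq:cong}
a^2-a+2\equiv0\pmod b.
\end{equation}
In particular, $a\not\equiv\pm1\pmod b$.

Let $S$ be a Sylow $3$-subgroup of $N$, and let $x,y$ be its two fixed vertices. By Lemma \ref{lem:Sylow}, $N$ has at most two orbits, so $d=ab$. The stabilizer $H$ of $\{x,y\}$ in $N$ contains the normalizer in $N$ of every nontrivial subgroup of $S$, and $ab$ divides $|N:H|$. Since $M$ is a $2$-group, it follows that $HM/M$ is strongly $3$-embedded in $N/M$. Hence $l=1$ and $T$ is one of the groups in Lemma \ref{lem:CFSG}(ii).

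By Lemma \ref{lem:locals}, Lemma \ref{lem:Hall} applies to $N$. Thus $ab$ is a product of orders of Sylow subgroups of $T$, it is coprime to the order of the normalizer of a Sylow $3$-subgroup of $T$, and \eqref{eq:types} holds. We consider the possibilities for $T$ in turn.

If $T$ is $\PSL_3(4)$, $M_{11}$, or $J_1$, then $ab$ divides $77$ by Lemma \ref{lem:basics}(iii), contrary to $a>b\ge11$.

If $T=\PSL_2(q)$ or $\PSU_3(q)$, where $q$ is a power of $3$, then $ab$ is coprime to the order of a Borel subgroup. It therefore divides $(q+1)/2$ or $q^2-q+1$, respectively. Each of these is the order of a cyclic subgroup, contrary to \eqref{eq:types}.

Let $T=\PSL_2(q)$, where $q\equiv\epsilon\pmod3$ and $\epsilon=\pm1$. A Sylow $3$-subgroup lies in a cyclic subgroup of order $(q-\epsilon)/\gcd(2,q-1)$, so $ab$ divides $q(q+\epsilon)$. The odd part of $q+\epsilon$ is also the order of a cyclic subgroup. By \eqref{eq:types} and the inequality $a>b>1$, it follows that $q$ is odd, $a=q$, and $b$ divides $q+\epsilon$. Then $a\equiv\pm1\pmod b$, a contradiction.

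Let $T=\PSL_3(q)$ with $\epsilon=1$, or $T=\PSU_3(q)$ with $\epsilon=-1$, where $q\equiv-\epsilon\pmod3$. A Sylow $3$-subgroup lies in a cyclic subgroup of order $q^2-1$, so $ab$ divides $q^3(q^2+\epsilon q+1)$. There is a cyclic subgroup of order $q^2+\epsilon q+1$, and so $a=q^3$ and $b$ divides $q^2+\epsilon q+1$ as before. Again $a\equiv\pm1\pmod b$, a contradiction.

Finally, let $T={}^2G_2(q)$. The proper subgroup $N_xM/M$ contains a Sylow $3$-subgroup, so it lies in a Borel subgroup, which has index $q^3+1$. Hence
\[ ab=\frac{q+1}4\,\big(q+\sqrt{3q}+1\big)\big(q-\sqrt{3q}+1\big).\]
Each of the three factors is the order of a cyclic subgroup, and the product of any two exceeds the third. Thus $b$ is one of the factors and $a$ is the product of the other two. If $b=(q+1)/4$, then $a=q^2-q+1\equiv3\pmod b$, and \eqref{eq:cong} gives $b\mid8$, a contradiction. Otherwise $b=q-s+1$, where $s=\pm\sqrt{3q}$. Modulo $b$ we then have
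\[ 4a=(q+1)(q+s+1)\equiv2s^2=6q,\qquad q^2-q+1\equiv0,\]
and so $4a^2-6a+9\equiv0$. Subtracting this from four times \eqref{eq:cong} gives $2a\equiv1$, and therefore $0\equiv4a^2-4a+8\equiv7\pmod b$. This contradicts $b\ge11$ and completes the proof.
\end{proof}

\section{Consequences of Theorem \ref{thm:three}}
\label{sect:conseq}

In this section, $u$ is again taken to be positive.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G=\Aut(\Gamma)$. By Theorem \ref{thm:three}, some element of order $3$ in $G$ fixes more than two vertices. Its fixed subgraph has valency $w^2+1$ with $w\ge1$, and the first assertion follows from Lemma \ref{lem:order3}.

Now assume that $3\nmid u$, and let $S$ be a Sylow $3$-subgroup of $G$. The fixed subgraph of every subgroup of $S$ is a biplane graph of valency $w^2+1$ for some $w>0$ with $3\nmid w$. By Sylow's Theorem, as in the proof of Lemma \ref{lem:Sylow}, $N_G(S)$ is transitive on $\Fix(S)$. It induces there a group of order coprime to $3$, so the parameter $w$ of $\Fix(S)$ is $1$ or $2$ by Theorem \ref{thm:three}.

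Take a chief series $S=S_0>S_1>\dots>S_n=1$. The group $S_i$ acts on $\Fix(S_{i+1})$ either trivially or as a group of order $3$, and its fixed subgraph is $\Fix(S_i)$. By Lemma \ref{lem:order3exact}, each step either preserves the parameter $w$ or replaces it by $w(w^2+3)/2$. Hence $u$ occurs in the sequence $1,2,7,182,\dots$, as desired.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
If $3<u\le X$, then $u$ divides one of at most $\sqrt X$ integers $w^2(w^2+3)/2$. Each of these is at most $2X^2$, and so it has $O(X^\varepsilon)$ divisors. This proves the first assertion.

Let $3<u\le100$. If $3\nmid u$, then $u=7$. If $3\mid u$, then $3\mid w$, so $w\in\{3,6,9\}$ and $u$ divides $54$, $702$, or $3402$, respectively. The condition $w^2<u\le100$ leaves $18$, $27$, $39$, $54$, and $78$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cayley}]
Recall that $3\nmid v$. Thus a regular group has order coprime to $3$, and a Hall $3'$-subgroup of a solvable transitive group is transitive. In either case $\Gamma$ has a transitive group of order coprime to $3$, so $k\le10$ by Theorem \ref{thm:three}. The Gewirtz graph has no such group by Lemma \ref{lem:Gewirtz}.
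\end{proof}

Both graphs in Corollary \ref{cor:cayley} occur, since they are Cayley graphs of elementary abelian $2$-groups.

\begin{proof}[Proof of Corollary \ref{cor:ds}]
Let $D$ be the difference set, and let $W$ be the matrix indexed by the group whose $(x,y)$-entry is $1$ if $xy^{-1}\in D$ and $0$ otherwise. Then $W$ is symmetric and $W^2=(K-2)I+2J$. If $1\in D$, then $W-I$ is the adjacency matrix of a Cayley graph that is a biplane graph of valency $K-1>2$, so $K=6$ by Corollary \ref{cor:cayley}. If $1\notin D$, then $0=\tr W=K+m\sqrt{K-2}$ for some integer $m$. Hence $\sqrt{K-2}$ is an integer dividing $K$, so it divides $2$, and again $K=6$. In both cases $v=1+\binom K2=16$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AftonSwartz} S. F. Afton and E. Swartz, On prime order automorphisms of generalized quadrangles, \textit{Algebr. Comb.} \textbf{3} (2020), 143--160.

\bibitem{BehbahaniLam} M. Behbahani and C. Lam, Strongly regular graphs with non-trivial automorphisms, \textit{Discrete Math.} \textbf{311} (2011), 132--144.

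\bibitem{Benson} C. T. Benson, On the structure of generalized quadrangles, \textit{J. Algebra} \textbf{15} (1970), 443--454.

\bibitem{Biggs} N. Biggs, Strongly regular graphs with no triangles, arXiv:0911.2160.

\bibitem{BVM} A. E. Brouwer and H. Van Maldeghem, \textit{Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{Cameron} P. J. Cameron, \textit{Permutation Groups}, Cambridge University Press, 1999.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, and R. A. Wilson, \textit{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{Devillers} A. Devillers, N. Kam\v{c}ev, B. McKay, P. \'O Cath\'ain, G. Royle, G. Van de Voorde, I. Wanless, and D. R. Wood, Triangle-free graphs with diameter 2, arXiv:2406.00246.

\bibitem{GLS} D. Gorenstein, R. Lyons, and R. Solomon, \textit{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.

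\bibitem{Ishida} Y. Ishida, No involutions in the missing Moore graph, arXiv:2606.29183.

\bibitem{Kourovka} E. I. Khukhro and V. D. Mazurov (eds.), \textit{Unsolved Problems in Group Theory: The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{MakhnevNosov} A. A. Makhnev and V. V. Nosov, On automorphisms of strongly regular graphs with $\lambda=0$, $\mu=2$, \textit{Sb. Math.} \textbf{195} (2004), 347--367.

\bibitem{Nagell} T. Nagell, The Diophantine equation $x^2+7=2^n$, \textit{Ark. Mat.} \textbf{4} (1961), 185--187.

\bibitem{Nakagawa} N. Nakagawa, On strongly regular graphs with parameters $(k,0,2)$ and their antipodal double covers, \textit{Hokkaido Math. J.} \textbf{30} (2001), 431--450.

\bibitem{NelsonSwartz} S. R. Nelson and E. Swartz, Character theoretic techniques for nonabelian partial difference sets, arXiv:2507.23039.

\end{thebibliography}

\appendix
\section{Calculations}
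\label{app:calc}

The table lists the six values of $u$ from Lemma \ref{lem:smallb}, together with the bounds $L$ and $U$ from the proof of Lemma \ref{lem:O2}. The last column gives the multiplicative order of $2$ modulo each prime divisor of $a$. In every row, $L>U$ and these orders exceed $\log_2(8v_2)$.

\begin{center}
\begin{tabular}{|r|r|c|c|c|r|r|c|}
\hline
$u$ & $k$ & $a$ & $b$ & $v_2$ & $L$ & $U$ & order of $2$\\ \hline
$5$ & $26$ & $11$ & $1$ & $2^5$ & $8$ & $7$ & $10$\\ \hline
$-6$ & $37$ & $11$ & $1$ & $2^6$ & $9$ & $8$ & $10$\\ \hline
$10$ & $101$ & $23$ & $7$ & $2^5$ & $63$ & $16$ & $11$\\ \hline
$-11$ & $122$ & $67$ & $7$ & $2^4$ & $98$ & $18$ & $66$\\ \hline
$90$ & $8101$ & $2003$ & $1$ & $2^{14}$ & $1606$ & $591$ & $286$\\ \hline
$-91$ & $8282$ & $53\cdot79$ & $1$ & $2^{13}$ & $2782$ & $603$ & $52,\ 39$\\ \hline
\end{tabular}
\end{center}

\end{document}
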